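\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\C{{\mathbb C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\ev{\operatorname{ev}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\ext{{\textstyle\bigwedge}}
\newcommand\ep{\varepsilon}

\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{The algebra of conservation laws of the NLS Lax-Darboux scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

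\begin{document}
\maketitle

\begin{abstract}
Formal diagonalisation of the Lax-Darboux scheme of the Nonlinear Schr\"odinger (NLS) equation gives a series of local conservation laws at each singular point of the spectral parameter. We determine all conservation laws of the scheme, of every degree, for any number of continuous and discrete independent variables. We work with phase invariant formal functions near the zero solution. In degree one the laws given by diagonalisation are complete and linearly independent. In higher degrees their products do not suffice: each Darboux parameter contributes one further closed local two-form. Together with the constant forms, these laws generate a graded commutative algebra with a single relation.
\end{abstract}

\section{Introduction}

A Lax-Darboux scheme combines the flows of an integrable hierarchy, its Darboux transformations and the adjacent flows attached to them. A pair of these directions gives a partial differential, differential-difference or partial difference equation. Mikhailov \cite{Mik} showed that near a singular point of the spectral parameter one formal gauge transformation diagonalises the whole NLS scheme. The diagonal entries generate local conservation laws shared by all its equations. The method goes back to Drinfeld and Sokolov \cite{DS}, and discrete versions were developed in \cite{HY,HP,MPW}.

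The construction does not tell us whether there are other conservation laws. Moreover, a scheme with $n$ independent variables has conservation laws of every degree $k<n$, namely closed $k$-forms modulo exact ones \cite{BG,PH}. The laws of \cite{Mik} have degree one. Examples of degree two are the determinants of currents used in $T\bar T$ deformations \cite{SZ} and Lagrangian two-forms restricted to solutions \cite{LN}.

In this paper we find the conservation laws of all degrees, and all relations between them, for the NLS scheme with $m$ Darboux transformations. They are generated by the constant one-forms, the laws given by diagonalisation and exactly $m$ additional local two-forms. There is one relation, of degree two (Theorem \ref{main}).

In degree one, a cohomological description of the integrals of the modified KdV hierarchies was given in \cite{FF}, and the laws in an infinite family for a quad equation were shown to be distinct in \cite{GH}. In higher degrees the closest work concerns the KdV hierarchy. Following \cite{BBS,NS}, Nakayashiki \cite{Nak} considered products of the forms $dt_k$ and $d(\partial_k\log\tau)$, subject to one quadratic relation. Assuming a conjecture of \cite{BBS}, he obtained from them a free resolution of the space of KdV fields. Our relation is the analogue of his. Recently Yanagida \cite{Yan} computed horizontal cohomology of the KdV hierarchy in connection with Lagrangian multiforms. These works involve one singular point and no lattice directions. They correspond to our case $m=0$, in which the additional generators are absent.

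The proof uses the symbolic representation \cite{GD,MN} and averaging over formal multiphase solutions obtained by dressing \cite{ZS}. The averages satisfy an algebraic version of the equations of a soliton gas \cite{El}. The additional two-forms are built from a form of Krichever-Phong type \cite{KP} and the Polyakov-Wiegmann identity \cite{PW}.

\section{The Lax-Darboux scheme and its conservation laws}

In \cite{Mik} the diagonalising matrices are computed from the potentials $p,q$. We shall take their coefficients as coordinates instead, since all flows and shifts are then given by one formula.

\subsection{The scheme in diagonalising coordinates}\label{scheme}

Fix distinct $\alpha_1,\ldots,\alpha_m\in\C$, $m\ge0$, and put
\[
\Sigma=\{\alpha_1,\ldots,\alpha_m,\infty\},\qquad
\cO=\C[\lambda,(\lambda-\alpha_1)^{-1},\ldots,(\lambda-\alpha_m)^{-1}].
\]
Let $\cK$ be the direct sum of the fields of formal Laurent series at the points of $\Sigma$. Let $\cK_+\subset\cK$ consist of the elements which are regular at every $\alpha_i$ and vanish at infinity. Partial fractions give $\cK=\cO\oplus\cK_+$, and we write $f_\cO$ for the first component of $f$. Set
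\[
\oint f=-\sum_{s\in\Sigma}\operatorname{res}_s f\,d\lambda .
\]
For rational $f$ this is the sum of the residues outside $\Sigma$. In particular $\oint$ vanishes on $\cO$.

Consider the matrix
\begin{equation}\label{Q}
Q=\begin{pmatrix}1&a\\ b&1\end{pmatrix},
\end{equation}
where $a,b$ are elements of $\cK_+$ whose coefficients are independent variables. Linear combinations of these variables are written as
\[
p_f=-\oint fa,\qquad q_f=\oint fb,\qquad f\in\cO .
\]
We denote by $p,q$ those with $f=1$. Let $\cR$ be the ring of formal sums $c_0+c_1+\cdots$, where $c_j$ is a homogeneous polynomial of degree $j$ in the $p_f,q_f$. An element has {\sl order} at most $N$ if it involves only those $f$ whose poles have order at most $N$. Elements of finite order are called {\sl local}. They are the power series in finitely many variables.

Let $h$ be a unit of $\cO$, an element $1+t\varphi$ with $\varphi\in\cO$ and $t^2=0$, or a product of such elements. Put $H=\diag(h,1)$. Below, conditions on the dependence on $\lambda$ are imposed separately in each polynomial degree.

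\begin{Lem}\label{fact}
There is a unique factorisation
\begin{equation}\label{MQ}
M_hQ=Q'He^{\vartheta_h},
\end{equation}
where $M_h$ has entries in $\cO$, $Q'$ is of the form (\ref{Q}), $\vartheta_h$ is diagonal with entries in $\cK_+$, and $(M_h,Q',\vartheta_h)=(H,I,0)$ at $a=b=0$. The substitutions $S_h:Q\mapsto Q'$ are automorphisms of $\cR$, and
\begin{equation}\label{cocycle}
S_gS_h=S_{gh},\qquad M_{gh}=S_g(M_h)M_g,\qquad \vartheta_{gh}=\vartheta_g+S_g\vartheta_h .
\end{equation}
The linear part of $S_h$ is $p_f\mapsto p_{fh}$, $q_f\mapsto q_{f/h}$.
\end{Lem}

{\bf Proof.} Write (\ref{MQ}) as $(M_hH^{-1})(HQH^{-1})=Q'e^{\vartheta_h}$. In each positive degree this expresses the component of $M_hH^{-1}-Q'-\vartheta_h$ through known terms. The decomposition $\cK=\cO\oplus\cK_+$ then determines all three components. In degree one we get $a'=ha-(ha)_\cO$ and $b'=b/h-(b/h)_\cO$, which gives the linear part. Applying $S_g$ to (\ref{MQ}) and using the factorisation for $g$, we obtain a factorisation for $gh$. Uniqueness gives (\ref{cocycle}), and so $S_{1/h}$ is inverse to $S_h$.\hfill$\Box$
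\medskip

Let us identify the objects of \cite{Mik}. For $h=\lambda-\alpha$ with $\alpha\in\{\alpha_i\}$ write $S_\alpha$ for $S_h$, and put $q^+=-b(\alpha)$, $\tilde b=(b+q^+)/(\lambda-\alpha)$. Substitution in (\ref{MQ}) shows that
\begin{gather}
M_h=\begin{pmatrix}\lambda-\alpha+pq^+&p\\ q^+&1\end{pmatrix},\qquad
e^{\vartheta_h}=\diag(1+p\tilde b,\,1+q^+a),\nonumber\\
S_\alpha a=p+\frac{(\lambda-\alpha)a}{1+q^+a},\qquad
S_\alpha b=\frac{\tilde b}{1+p\tilde b}.\label{shift}
\end{gather}
Thus $q^+=S_\alpha q$, $a(\alpha)=S_\alpha^{-1}p$, and $M_h$ is the elementary Darboux matrix of the NLS equation.

For $h=1+t\varphi$ we have $S_h=1+tD_\varphi$, where $D_\varphi$ is a derivation. With $\vartheta_h=t\vartheta_\varphi$ and $E=\diag(1,0)$, equation (\ref{MQ}) becomes
\[
Q^{-1}(D_\varphi-V_\varphi)Q=D_\varphi-\varphi E-\vartheta_\varphi,\qquad
V_\varphi=(\varphi QEQ^{-1})_\cO .
\]
In particular,
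\begin{equation}\label{riccati}
V_\lambda=\begin{pmatrix}\lambda&p\\ q&0\end{pmatrix},\qquad
D_\lambda a=\lambda a+p-qa^2,\qquad D_\lambda b=q-\lambda b-pb^2 .
\end{equation}
The flows of the NLS hierarchy are $D_{t_k}=2D_{\lambda^k}$, with $t_1=x$. The derivations with $\varphi=(\lambda-\alpha_i)^{-k}$ give the adjacent flows. Thus (\ref{MQ}) is the simultaneous diagonalisation of \cite{Mik}, at all points of $\Sigma$ at once.

All these flows and shifts preserve locality. By (\ref{shift}), its inverse and (\ref{riccati}), the operators $S_{\alpha_i}^{\pm1}$ and $D_\lambda$ raise the order by at most one. The functions
\[
D_x^kp,\ D_x^kq\quad(0\le k\le N),\qquad S_{\alpha_i}^{-k}p,\ S_{\alpha_i}^{k}q\quad(1\le k\le N)
\]
therefore have order at most $N$, and their linear parts form a basis of the variables of that order. Hence these usual dynamical variables are another system of coordinates, with the same notion of locality.

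\subsection{Conservation laws of all degrees}

Choose integers $n_\infty\ge0$ and $n_1,\ldots,n_m\ge1$ with sum $n\ge2$. As the directions of the scheme we take the $n$ commuting operators
\[
D_{\lambda^k}\ \ (1\le k\le n_\infty),\qquad S_{\alpha_i}-1,\qquad
D_{(\lambda-\alpha_i)^{-k}}\ \ (1\le k<n_i),
\]
and call them $X_1,\ldots,X_n$. To $D_\varphi$ we attach the function $\varphi'$, and to $S_h-1$ the function $h'/h$. These functions $w_1,\ldots,w_n$ form a basis of
\[
W=\{P/\mu:\ P\in\C[\lambda],\ \deg P<n\},\qquad \mu=\prod_i(\lambda-\alpha_i)^{n_i}.
\]
Let $U$ be a vector space with basis $e_1,\ldots,e_n$, and put $v(\lambda)=\sum_jw_j(\lambda)e_j$.

The scheme also contains the point symmetry $p_f\mapsto \gamma p_f$, $q_f\mapsto\gamma^{-1}q_f$, $\gamma\in\C^*$. We consider only functions invariant under it, as the densities in \cite{Mik} are. They form a subring $\cR^0$. A {\sl $k$-form} is an element of $\cR^0\otimes\ext^kU$. The differential and the product are
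\[
d(c\,e_I)=\sum_jX_j(c)\,e_j\wedge e_I,\qquad
(c\,e_I)\cdot(c'e_J)=c\,S_I(c')\,e_I\wedge e_J ,
\]
where $S_I$ is the product of the shifts $1+X_j$ over the discrete directions $j\in I$. The product is associative and $d$ satisfies the graded Leibniz rule. For $k<n$ the cohomology $\cH^k$ is the space of {\sl conservation laws of degree $k$}.

Let $\vartheta=\sum_j\vartheta_je_j$, where $\vartheta_j$ is the matrix $\vartheta_h$ or $\vartheta_\varphi$ of the direction $X_j$. By (\ref{cocycle}), $d\vartheta=0$. The conservation laws given by diagonalisation are the closed local one-forms
\[
\theta_f=\oint f\,\vartheta_{22},\qquad f\in\cO .
\]
The other diagonal entry gives nothing new, since taking determinants in (\ref{MQ}) yields $\tr\vartheta=-d\log(1-ab)$.

Let
\[
\cA=\ext(U\oplus\cO)\otimes\C[\cL_1,\ldots,\cL_m],\qquad \deg\cL_i=2,
\]
where the generator $f\in\cO$ is denoted by $\theta_f$. Put
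\[
\omega=\sum_{j=1}^ne_j\,\theta_{w_j}\in\cA^2 .
\]

\begin{The}\label{main}
There are closed local two-forms $\cL_1,\ldots,\cL_m$ such that multiplication of forms induces isomorphisms
\[
\cA^k/\omega\cA^{k-2}\ \simeq\ \cH^k\qquad\text{for all }k<n .
\]
\end{The}

In particular, every conservation law has a local representative. The forms $\cL_i$ are constructed in Section \ref{twoforms}.

\begin{Cor}\label{one}
Every closed local one-form equals $e+\theta_f+dc$ with unique $e\in U$, $f\in\cO$ and a local function $c$.
\end{Cor}

\begin{Cor}\label{two}
For $n\ge3$ the products of conservation laws of degree one span a subspace of codimension exactly $m$ in $\cH^2$.
\end{Cor}

{\bf Example.} The components of $\theta_f$ along $D_\lambda$ and $S_\alpha$ are $\oint fqa$ and $\oint f\log(1+q^+a)$. Take $n=m=2$, so that the directions are two shifts $S_\alpha,S_\beta$. We obtain the quad system
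\[
p_{01}=p_{10}+\frac{(\alpha-\beta)p}{1+pq_{11}},\qquad
q_{01}=q_{10}-\frac{(\alpha-\beta)q_{11}}{1+pq_{11}} .
\]
For $f=1$ and $f=(\lambda-\alpha)^{-1}$ the equation $d\theta_f=0$ reads
\begin{gather*}
(S_\beta-1)(pq_{10})=(S_\alpha-1)(pq_{01}),\\
(S_\beta-1)\log(1+p_{-1,0}q_{10})=(S_\alpha-1)\log(1+p_{-1,0}q_{01}).
\end{gather*}
By Corollary \ref{one}, the three series at $\infty,\alpha,\beta$ and the two constant forms are a basis of the phase invariant local conservation laws of this system. The other choices with $n=2$ give the NLS equation, its B\"acklund chain and the differential-difference Heisenberg chain.

\section{Generators and relations}

The proof of Theorem \ref{main} has three parts.
\begin{enumerate}
\item We average forms over formal multiphase solutions and show that a conservation law is determined by its average.
\item We construct the forms $\cL_i$ and compute their averages.
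\item We find generators and relations for the algebra of averages.
\end{enumerate}

\subsection{Averaging over formal multiphase solutions}

Let $\xi_1,\ldots,\xi_\ell$ be indeterminates. Let $\cB$ be the commutative algebra over $\C(\xi_1,\ldots,\xi_\ell)$ generated by $u_0,u_1,\ldots,u_\ell,\bar u_1,\ldots,\bar u_\ell$, with relations $u_i^2=\bar u_i^2=u_0u_1=0$. The generator $u_0$ is needed only for (\ref{star}) below. For $1\le i\le\ell$ put $\ep_i=u_i\bar u_i$ and
\[
A_i=\frac{u_i}{\lambda-\xi_i}+\frac{\delta_{i1}u_0}{(\lambda-\xi_1)^2},\qquad
B_i=\frac{\bar u_i}{\lambda-\xi_i},\qquad
G_i=\begin{pmatrix}1&A_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\B_i&1\end{pmatrix}.
\]
There is a unique rational matrix $Y(\lambda)$ over $\cB$, equal to $I$ at infinity and modulo nilpotents, with poles only at the $\xi_i$, such that each $YG_i^{-1}$ is regular at $\xi_i$. Indeed, these conditions determine its principal parts degree by degree. Write $Y=Qe^\tau$ with $Q$ of the form (\ref{Q}) and $\tau$ diagonal and nilpotent. Expanding this $Q$ at $\Sigma$ defines a homomorphism $\ev:\cR\to\cB$.

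\begin{Lem}\label{test}
For each $h$ there is an automorphism $\hat S_h$ of $\cB$ with $\ev S_h=\hat S_h\ev$. When $u_0=0$,
\begin{gather}
\hat S_hu_i=\chi_iu_i,\quad \hat S_h\bar u_i=\chi_i^{-1}\bar u_i,\quad
\chi_i=h(\xi_i)\exp\Bigl(-2\sum_{j\ne i}\frac{\rho_j}{\xi_i-\xi_j}\Bigr),\label{chi}\\
\ev(\vartheta_h)_{22}=\sum_j\frac{\rho_j}{\lambda-\xi_j}+(\hat S_h-1)\tau_{22},\label{evtheta}
\end{gather}
where the $\rho_i$ are the unique solution of
\begin{equation}\label{rhoh}
\rho_i=\ep_i\Bigl(\frac{h'(\xi_i)}{h(\xi_i)}+2\sum_{j\ne i}\frac{\rho_j}{(\xi_i-\xi_j)^2}\Bigr).
\end{equation}
\end{Lem}

{\bf Proof.} Write $(\cdot)_-$ for the principal part at $\xi_i$. Define $\zeta_i(\lambda)$ by
\begin{gather*}
h_i=h\exp\Bigl(2\sum_{j\ne i}\zeta_j\Bigr),\qquad
A_i'=(h_iA_i)_-,\qquad B_i'=(B_i/h_i)_-,\\
C_i=B_i'-B_i/h_i,\qquad \zeta_i=-(A_i'C_i)_- .
\end{gather*}
These equations are solved by iteration, because the last right hand side has a nilpotent factor. Define $\hat S_h$ by $A_i\mapsto A_i'$, $B_i\mapsto B_i'$, and denote its action by a prime.

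Put $\zeta=\sum\zeta_j$ and $J=\diag(1,-1)$. Any product of two factors of type $A_i$, or of two factors of type $B_i$, is zero. In particular $\zeta_iA_i=\zeta_iB_i=0$. Multiplying out, we find
\[
G_i'He^{\zeta J}G_i^{-1}=
\begin{pmatrix}1+A_i'C_i+\zeta_i&A_i'-h_iA_i\\ C_i&1-h_iA_iC_i-\zeta_i\end{pmatrix}
He^{(\zeta-\zeta_i)J},
\]
which is regular at $\xi_i$. Hence $M=Y'He^{\zeta J}Y^{-1}$ has poles only in $\Sigma$, and
\[
MQ=Q'He^{\zeta J+\tau'-\tau}.
\]
The uniqueness argument of Lemma \ref{fact} applies over $\cB$. It gives $\ev S_h=\hat S_h\ev$ and $\ev\vartheta_h=\zeta J+\tau'-\tau$. For $u_0=0$ we get $\zeta_i=-\rho_i/(\lambda-\xi_i)$ with $\rho_i=\ep_i(\log h_i)'(\xi_i)$, and $\chi_i=h_i(\xi_i)$. These are (\ref{chi})--(\ref{rhoh}).\hfill$\Box$
\medskip

Equation (\ref{rhoh}) is linear in $h'/h$. From now on we collect its solutions for the $n$ directions into $U$-valued quantities
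\begin{equation}\label{rho}
\rho_i=\ep_i\psi_i,\qquad \psi_i=v(\xi_i)+2\sum_{j\ne i}\frac{\rho_j}{(\xi_i-\xi_j)^2}.
\end{equation}
For a rational function $\kappa(\lambda_1,\ldots,\lambda_r)$ put
\[
[\kappa]=\sum_{i_1,\ldots,i_r\ {\rm distinct}}\kappa(\xi_{i_1},\ldots,\xi_{i_r})\,\rho_{i_1}\wedge\cdots\wedge\rho_{i_r}.
\]
This depends only on the antisymmetrisation of $\kappa$. Since $\ep_i^2=0$, we have $[\kappa]\wedge[\kappa']=[\kappa\otimes\kappa']$. On the kernels used below this is a shuffle product of the type studied in \cite{KS}.

Give $\cB$ a $\mathbb Z^\ell$-valued {\sl charge}: $u_i$ and $\bar u_i$ carry plus and minus the $i$-th unit vector, and $u_0$ has the charge of $u_1$. The maps $\hat S_h$ preserve charge. The {\sl average} $\av c$ of a form $c$ is the part of $\ev(c)$ of charge zero, taken at $u_0=0$. It can be written as
\[
\av c=\sum_{I\subset\{1,\ldots,\ell\}}\av c_{|I|}(\xi_I)\prod_{i\in I}\ep_i ,
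\]
where $\av c_r$ is a symmetric rational function of $r$ variables with values in $\ext U$, independent of $\ell$. We use the same notation $F_r$ for the coefficients of any such expression $F$. Identities between these expressions are meant for all $\ell$.

\begin{Pro}\label{aver}
Exact forms have zero average. We have $\av{\theta_f}=[f]$ and $\av e=e$ for $e\in U$. If $c,c'$ are closed, then $\av{c\cdot c'}=\av c\wedge\av{c'}$, and $F=\av c$ satisfies
\begin{equation}\label{star}
\rho_i\wedge\frac{\partial F}{\partial\ep_i}=0,\qquad i=1,\ldots,\ell .
\end{equation}
\end{Pro}

{\bf Proof.} Let $u_0=0$. By (\ref{chi}), the shifts act trivially in charge zero and the $X_j$ vanish there. So exact forms have zero average, and (\ref{evtheta}) gives $\av{\theta_f}=[f]$.

In charge $(k_1,\ldots,k_\ell)\ne0$ the $X_j$ act as multiplications. Modulo nilpotents the multiplier is $\sum k_i\varphi(\xi_i)$ or $\prod h(\xi_i)^{k_i}-1$, so it is invertible. The complex is therefore exact in nonzero charge. Thus $\ev(c)-\av c$ is exact for closed $c$, and multiplicativity follows from the Leibniz rule.

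Now retain $u_0$. The part of charge zero is generated by the $\ep_i$ and $u_0\bar u_1$. The formulae for $A_i',B_i'$ show that all these generators are fixed except $\ep_1$, and that
\[
\hat S_h\ep_1=\ep_1+(\log h_1)'(\xi_1)\,u_0\bar u_1 .
\]
Hence the part of $d\ev(c)$ of charge zero is $u_0\bar u_1\,\psi_1\wedge\partial F/\partial\ep_1$. Its vanishing is (\ref{star}) for $i=1$. The other cases follow by symmetry.\hfill$\Box$

\begin{Lem}\label{unique}
Every $[\kappa]$ satisfies (\ref{star}). A solution $F$ of (\ref{star}) of degree $k<n$ with $F_0=\cdots=F_k=0$ is zero.
\end{Lem}

{\bf Proof.} Iterating (\ref{rho}), we see that the coefficient of $\ep_i$ in every $\rho_j$ is a scalar multiple of $\psi_i|_{\ep_i=0}$. This proves the first claim. If $F_r$ is the first nonzero coefficient, then (\ref{star}) gives $v(\xi_i)\wedge F_r=0$ for $i\le r$. These vectors span a space of dimension $\min(r,n)$. Hence $\min(r,n)\le k$, and so $r\le k$.\hfill$\Box$

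\subsection{The lowest term of a conservation law}

Let $\Delta=\prod_{i<j}(\lambda_i-\lambda_j)$, and let $\cN_r=\Delta^{-1}\cO^{\otimes r}$.

\begin{Pro}\label{lowest}
Let $c$ be a closed form of degree $k<n$. If $\av c=0$, then $c$ is exact. Otherwise the first nonzero coefficient $\av c_r$ has $r\le k$ and is a sum of terms
\begin{equation}\label{lead}
\kappa(\xi_1,\ldots,\xi_r)\,v(\xi_1)\wedge\cdots\wedge v(\xi_r)\wedge\gamma ,
\end{equation}
with $\kappa\in\cN_r$ antisymmetric and $\gamma\in\ext^{k-r}U$.
\end{Pro}

{\bf Proof.} To the monomial $p_{f_1}\cdots p_{f_r}q_{g_1}\cdots q_{g_r}$ assign the symbol
\[
(-1)^r\sum_{\pi,\pi'\in \mathfrak S_r}\prod_if_{\pi(i)}(\xi_i)\,g_{\pi'(i)}(\eta_i).
\]
This identifies the part of $\cR^0$ of degree $2r$ with the ring $\cP_r$ of elements of $\cO^{\otimes2r}$ symmetric in $\xi$ and in $\eta$. To first order $\ev p_f=-\sum f(\xi_i)u_i$ and $\ev q_f=\sum f(\xi_i)\bar u_i$. So if $c$ starts in degree $2r$, then $\av c_s=0$ for $s<r$, and $\av c_r$ is the symbol of the lowest term restricted to $\eta=\xi$.

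The part of $d$ which preserves polynomial degree is multiplication by $\nu=\sum\nu_je_j$, where
\[
\nu_j=\sum_i\bigl(\varphi(\xi_i)-\varphi(\eta_i)\bigr)\quad\text{or}\quad
\nu_j=\prod_i\frac{h(\xi_i)}{h(\eta_i)}-1 .
\]
Let us compute its cohomology. Put $P_\xi=\prod(\lambda-\xi_i)$ and $P_\eta=\prod(\lambda-\eta_i)$. The ring $\cP_r$ is the polynomial ring in their coefficients, with all $P_\xi(\alpha_i),P_\eta(\alpha_i)$ inverted. At $\infty$ and at $\alpha=\alpha_i$ we have, respectively,
\[
\frac{P_\xi}{P_\eta}=\exp\Bigl(-\sum_{l\ge1}\frac{\nu_{\lambda^l}}{l\lambda^l}\Bigr),\qquad
\frac{P_\xi}{P_\eta}=(1+\nu_{S_\alpha})\exp\Bigl(-\sum_{l\ge1}\frac{(\lambda-\alpha)^l}{l}\nu_{(\lambda-\alpha)^{-l}}\Bigr).
\]
It follows that an invertible triangular matrix over $\cP_r$ takes the $\nu_j$ to $n$ linear functionals of $P_\xi-P_\eta$. These are its first $n_i$ Taylor coefficients at each $\alpha_i$ and its coefficients of $\lambda^{r-1},\ldots,\lambda^{r-n_\infty}$. On polynomials of degree less than $r$ their common kernel consists of the multiples of $\mu$ of degree less than $r-n_\infty$. Their rank is therefore $s=\min(r,n)$.

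Thus in a suitable basis of $\cP_r\otimes U$ we have $\nu=y_1e_1'+\cdots+y_se_s'$, where $y_1,\ldots,y_s$ are part of a linear coordinate system. This is a Koszul complex, with cohomology
\[
\cP_r/(y_1,\ldots,y_s)\cdot e_1'\wedge\cdots\wedge e_s'\wedge\ext(e_{s+1}',\ldots,e_n').
\]
It vanishes in degree $k<n$ if $r>k$. If $r\le k$, we may take the $y_l$ to be the coefficients of $P_\xi-P_\eta$. Restriction to $\eta=\xi$ is then injective on cohomology. On this locus $\partial\nu/\partial\xi_i=v(\xi_i)$ and $\det(\partial y_l/\partial\xi_i)=\pm\Delta(\xi)$, so
\[
e_1'\wedge\cdots\wedge e_r'=\pm\Delta(\xi)^{-1}v(\xi_1)\wedge\cdots\wedge v(\xi_r).
\]
Hence restricted cocycles are sums of terms (\ref{lead}).

The lowest term of a closed form $c$ is a cocycle for $\nu$. If its restriction vanishes, it equals $\nu\wedge c'$, and $c-dc'$ starts in a higher degree. Repeating this step, we either reach a nonzero coefficient of the stated form or construct a primitive of $c$ over $\cR^0$.\hfill$\Box$
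\medskip

Thus averaging embeds $\cH^k$, $k<n$, into a graded commutative algebra. Consequently $e_j,\theta_f$ and any closed two-forms define maps $\cA^k\to\cH^k$.

\subsection{The additional two-forms}\label{twoforms}

Let $\delta$ be the exterior derivative in the variables $p_f,q_f$. We extend $d$ and the product to forms whose coefficients are differential forms in these variables. Then $d$ and $\delta$ commute. A $\delta$-closed local form of positive degree has a local primitive, given by the radial homotopy formula.

\begin{Pro}\label{lagr}
Let $n\ge3$. For every $g\in\cO$ there is a closed local two-form $\cL_g$ with
\begin{equation}\label{avL}
\av{\cL_g}=2\Bigl[\frac{g(\lambda_1)}{\lambda_1-\lambda_2}\Bigr].
\end{equation}
\end{Pro}

We set $\cL_i=\cL_g$ with $g=(\lambda-\alpha_i)^{-1}$. For $n=2$ these forms play no part in Theorem \ref{main}.
\medskip

{\bf Proof.} For invertible matrices put
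\[
\pi(A,B)=\tr(A^{-1}\delta A\wedge\delta B\,B^{-1}),\qquad \Omega(A)=\tfrac13\tr(A^{-1}\delta A)^3 .
\]
Direct expansion gives the Polyakov-Wiegmann identities
\begin{align}
\Omega(AB)&=\Omega(A)+\Omega(B)-\delta\pi(A,B),\label{pw1}\\
\pi(A,B)+\pi(AB,C)&=\pi(A,BC)+\pi(B,C).\label{pw2}
\end{align}
With $\cM_h=He^{\vartheta_h}$, define
\[
\sigma_h=\oint g\,\bigl(\pi(M_h,Q)-\pi(S_hQ,\cM_h)\bigr).
\]
The form $\Omega$ vanishes on diagonal matrices. It also vanishes on matrices (\ref{Q}), which depend on only two functions. So (\ref{MQ}) and (\ref{pw1}) give $\delta\sigma_h=\oint g\,\Omega(M_h)$. This is zero, since the integrand has coefficients in $\cO$.

Apply (\ref{pw2}) successively to the triples
\[
(S_hM_{h'},\,M_h,\,Q),\qquad (S_hM_{h'},\,S_hQ,\,\cM_h),\qquad (S_{hh'}Q,\,S_h\cM_{h'},\,\cM_h).
\]
The term $\pi(S_hM_{h'},M_h)$ is annihilated by $\oint g$, and we obtain
\[
\sigma_{hh'}=\sigma_h+S_h\sigma_{h'}+\oint g\tr(S_h\delta\vartheta_{h'}\wedge\delta\vartheta_h).
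\]
The left hand side is symmetric in $h,h'$. Let $\sigma=\sum\sigma_je_j$, where for a derivation $\sigma_j$ is the coefficient of $t$. This form is local, and we have shown that
\[
\delta\sigma=0,\qquad d\sigma=\oint g\tr(\delta\vartheta\cdot\delta\vartheta).
\]
Let $\Theta$ be the radial primitive of $\sigma$. There is then a local two-form $\cL_g$, vanishing at $a=b=0$, such that
\begin{equation}\label{defL}
\delta\cL_g=d\Theta-\oint g\tr(\vartheta\cdot\delta\vartheta).
\end{equation}
All these forms are phase invariant. Since $d\vartheta=0$, we get $\delta d\cL_g=0$. So $d\cL_g$ is constant, and it vanishes at $a=b=0$. Thus $\cL_g$ is closed.

It remains to compute the average. Put $u_0=0$ and consider the derivations
\[
R_i=u_i\partial_{u_i}-\bar u_i\partial_{\bar u_i},\qquad
\cE=\sum_i(u_i\partial_{u_i}+\bar u_i\partial_{\bar u_i})
\]
of $\cB$. We pull back (\ref{defL}) by $\ev$, contract with $\cE$ and take the part of charge zero. The left hand side gives $\cE\av{\cL_g}$. As $\vartheta$ starts in degree two, the last term gives $2\oint g\tr\av{\vartheta\cdot\vartheta}$ modulo terms cubic in $\ep$. This vanishes by Proposition \ref{aver}.

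By (\ref{chi}), $\hat S_h^{-1}\cE\hat S_h=\cE+\sum_i\cE(\log\chi_i)R_i$. Therefore $d\Theta$ contributes
\begin{equation}\label{dTheta}
\sum_i\cE\Bigl(-2\sum_{j\ne i}\frac{\rho_j}{\xi_i-\xi_j}\Bigr)\wedge\av{\Theta(R_i)} .
\end{equation}
The first order solution of (\ref{MQ}) shows that the quadratic part of $\sigma_h$ is
\[
-\oint g\,\bigl(h^{-1}\delta(ha)_\cO\wedge\delta b+h\,\delta(b/h)_\cO\wedge\delta a\bigr).
\]
For $a=u_i/(\lambda-\xi_i)$ and $b=\bar u_i/(\lambda-\xi_i)$ this equals $-2(gh'/h)(\xi_i)\,\delta u_i\wedge\delta\bar u_i$. Hence $\av{\Theta(R_i)}=2g(\xi_i)\rho_i$ modulo terms quadratic in $\ep$. Substituting in (\ref{dTheta}), we get
\[
\cE\av{\cL_g}=8\Bigl[\frac{g(\lambda_1)}{\lambda_1-\lambda_2}\Bigr]
\]
modulo cubic terms. So the two sides of (\ref{avL}) have the same coefficients for $r\le2$. Both satisfy (\ref{star}), and they are equal by Lemma \ref{unique}.\hfill$\Box$
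\medskip

{\bf Example.} For $g=1$ the last term in (\ref{defL}) vanishes. The component of $\sigma$ along $D_\lambda$ is $2\,\delta p\wedge\delta q$, and the component of $\cL_g$ along $(D_\lambda,D_{\lambda^2})$ is $-2p^2q^2$. For $g=(\lambda-\alpha)^{-1}$, with subscripts denoting powers of $S_\alpha$, the components of $\sigma$ along $D_\lambda$ and $S_\alpha$ are
\[
(1+S_\alpha)(\delta p_{-1}\wedge\delta q),\qquad
(1+S_\alpha)\,\frac{\delta p_{-1}\wedge\delta q_1}{1+p_{-1}q_1}.
\]

\subsection{Generators}

Let $\cG$ be the algebra generated by $U$, the elements $[f]$ with $f\in\cO$, and the right hand sides of (\ref{avL}) with $g=(\lambda-\alpha_i)^{-1}$.

\begin{Pro}\label{gen}
We have $[\kappa]\in\cG$ for all $r$ and all $\kappa\in\cN_r$.
\end{Pro}

{\bf Proof.} We use induction on $r$. The cases $r\le1$ are clear, so let $r\ge2$.

We first show that
\begin{equation}\label{div}
[\partial K/\partial\lambda_i]\in\cG\qquad\text{for all }K\in\cN_r .
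\end{equation}
By symmetry we may take $i=1$. Put
\[
\psi(\lambda)=v(\lambda)+2\sum_j\frac{\rho_j}{(\lambda-\xi_j)^2},\qquad
\hat K(\lambda)=\sum K(\lambda,\xi_{i_2},\ldots,\xi_{i_r})\,\rho_{i_2}\wedge\cdots\wedge\rho_{i_r},
\]
the last sum being over distinct indices. We compute $\oint\psi\wedge\hat K$ in two ways. At a point of $\Sigma$ the Laurent coefficients of $\psi$ lie in $U+[\cO]$, and those of $\hat K$ lie in $[\cN_{r-1}]$. So the result belongs to $\cG$.

On the other hand it is the sum of the residues at the points $\xi_j$. A term of $\hat K$ containing $\rho_j$ has at most a simple pole there. It contributes nothing, because $\psi(\lambda)\wedge\rho_j$ is regular at $\xi_j$ and takes the value $\ep_j\psi_j\wedge\psi_j=0$. The remaining terms are regular at $\xi_j$, and they contribute $2[\partial K/\partial\lambda_1]$ in total. This proves (\ref{div}).

Next we use a reduction on graphs, similar to the one for the algebras in \cite{PS}. For a simple graph $\Gamma$ on $\{1,\ldots,r\}$ with $|\Gamma|$ edges put
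\[
\kappa_\Gamma=\prod_{\{i<j\}\in\Gamma}(\lambda_i-\lambda_j)^{-1}.
\]
We prove by induction on $|\Gamma|$ that $[f\kappa_\Gamma]\in\cG$ for all $f\in\cO^{\otimes r}$. The complete graph gives the proposition.

If $\Gamma$ is disconnected, then $[f\kappa_\Gamma]$ is a sum of products of brackets in fewer variables. Suppose $\Gamma$ is connected. The differences along its edges generate the ideal of the diagonal in $\cO^{\otimes r}$, and multiplication by one of them deletes an edge. We may therefore replace $f$ by any function with the same restriction to the diagonal, and we take $f=f(\lambda_r)$. By homogeneity,
\[
\sum_{i<r}\frac{\partial}{\partial\lambda_i}\bigl((\lambda_i-\lambda_r)f(\lambda_r)\kappa_\Gamma\bigr)
=(r-1-|\Gamma|)\,f(\lambda_r)\kappa_\Gamma .
\]
So (\ref{div}) settles every case in which $\Gamma$ is not a tree.

For $r=2$ write $f=g'+\sum c_i(\lambda-\alpha_i)^{-1}$ with $g\in\cO$. The term $g'$ is covered by (\ref{div}), since
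\[
\frac{g'(\lambda_2)}{\lambda_1-\lambda_2}=
\Bigl(\frac{\partial}{\partial\lambda_1}+\frac{\partial}{\partial\lambda_2}\Bigr)\frac{g(\lambda_2)}{\lambda_1-\lambda_2}.
\]
The other terms give generators of $\cG$. This is the only place where the $\cL_i$ are needed.

Finally let $\Gamma$ be a tree and $r\ge3$. Replace $f$ by the symmetric function $\frac1r\sum f(\lambda_i)$. It is then enough to show that the antisymmetrisation $K$ of $\kappa_\Gamma$ is zero. This is a form of Arnold's theorem on the cohomology of braid groups \cite{Arn}, and we give a direct argument.

The residue $K'$ of $K$ at $\lambda_1=\lambda_2$ is a combination of functions $\kappa_{\Gamma'}$ for trees on $\{2,\ldots,r\}$. As a function of $\lambda_2$ it has at most simple poles and vanishes at infinity. Writing $K=G/\Delta$ with $G$ a symmetric polynomial, we also have
\[
K'=\frac{G(\lambda_2,\lambda_2,\lambda_3,\ldots,\lambda_r)}{\prod_{j\ge3}(\lambda_2-\lambda_j)^2\,\prod_{3\le i<j}(\lambda_i-\lambda_j)} .
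\]
Hence $G$ vanishes on $\lambda_1=\lambda_2=\lambda_3$. On that locus its first three partial derivatives are equal and have sum zero, so they vanish too. Thus $K'$ has no poles in $\lambda_2$, and $K'=0$. Then $K$ has no poles and has negative degree, so $K=0$.\hfill$\Box$
\medskip

It follows that $\cA^k\to\cH^k$ is onto for $k<n$. Indeed, a term (\ref{lead}) is the first nonzero coefficient of $[\kappa]\wedge\gamma/r!$. By Propositions \ref{aver}, \ref{lagr} and \ref{gen}, this is the average of an element of $\cA^k$. Given a closed $k$-form, we subtract such elements for $r=0,\ldots,k$ in turn. The remainder is exact by Proposition \ref{lowest}.

\subsection{Relations}

Put $\omega_f=\sum_je_j\theta_{fw_j}$. From $\psi_i\wedge\rho_i=0$ we obtain
\begin{equation}\label{omegaf}
\av{\omega_f}=\sum_if(\xi_i)\,v(\xi_i)\wedge\rho_i=
\Bigl[\frac{f(\lambda_1)-f(\lambda_2)}{(\lambda_1-\lambda_2)^2}\Bigr].
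\end{equation}
In particular $\av\omega=0$, so multiples of $\omega$ of degree less than $n$ are exact. We must show that there are no other relations.

We shall use standard facts about the $2n$-dimensional space $U\oplus W$ with the nondegenerate bivector $\omega$ (see \cite[\S17.2]{FH}). For $l<n$, multiplication by $\omega$ is injective on $\ext^l(U\oplus W)$. For $l\le n$, the quotient $\ext^l(U\oplus W)/(\omega)$ is an irreducible $Sp_{2n}$-module with highest weight vector $e_1\wedge\cdots\wedge e_l$.

\begin{Lem}\label{cancel}
Let $W'\supset W$ be a vector space and $P\in\ext^l(U\oplus W')$, $l<n$. If $P\wedge e\in(\omega)$ for all $e\in U$, then $P\in(\omega)$.
\end{Lem}

{\bf Proof.} Splitting off a complement of $W$, we may assume $W'=W$. The classes of such $P$ form a subspace of $\ext^l(U\oplus W)/(\omega)$. It is invariant under the Borel subgroup, which preserves $U$. If it were nonzero, it would contain $e_1\wedge\cdots\wedge e_l$. But $e_1\wedge\cdots\wedge e_{l+1}\notin(\omega)$.\hfill$\Box$

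\begin{Pro}\label{rel}
For $k<n$, an element of $\cA^k$ with zero average belongs to $\omega\cA^{k-2}$.
\end{Pro}

{\bf Proof.} {\sl Step 1: $m=0$.} Rescale the $e_j$ so that $w_j=\lambda^{j-1}$. Give $\xi_i,\ep_i,e_j,\theta_{\lambda^{l-1}}$ the weights $1,2,-j,l$ respectively. Averaging preserves weight, and the weight spaces of $\cA^k$ are finite dimensional. We count an element of degree $k$ and weight $w$ as $(-z)^kt^{-w}$, and write $(z)_r=\prod_{j=0}^{r-1}(1-zt^j)$. The series below are power series in $z$ with coefficients rational in $t$. By Euler's expansion $1/(z)_\infty=\sum z^r/(t)_r$ and the injectivity of multiplication by $\omega$, the generating function of $\cA/\omega\cA$ in degrees less than $n$ is
\begin{equation}\label{upper}
(1-z^2)\,\frac{(zt)_n}{(z)_\infty}.
\end{equation}

By Proposition \ref{gen}, the image of averaging contains all $[G/\Delta]\wedge e_J$. Here $G$ runs through a homogeneous basis of the symmetric polynomials in $r$ variables, and $J\subset\{r+1,\ldots,n\}$. These elements are linearly independent: in the first nonzero coefficient, the component along $e_1\wedge\cdots\wedge e_r\wedge e_J$ is $\pm r!\,G$. Their weights are $\deg G+2r-r(r+1)/2-\sum_{j\in J}j$. In degrees less than $n$ their generating function is therefore
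\begin{equation}\label{lower}
(zt)_n\sum_{r\ge0}\frac{z^rt^{r^2-r}}{(t)_r(zt)_r}.
\end{equation}
Cauchy's identity \cite[Ch.~2]{And} states that
\[
\sum_{r\ge0}\frac{z^rt^{r^2}}{(t)_r(zt)_r}=\frac1{(zt)_\infty}.
\]
Write $t^{r^2-r}=t^{r^2}+t^{r^2-r}(1-t^r)$, and apply this identity at $z$ and at $zt$. The sum in (\ref{lower}) becomes $(1+z)/(zt)_\infty=(1-z^2)/(z)_\infty$. So (\ref{upper}) and (\ref{lower}) agree, and averaging is injective on $\cA^k/\omega\cA^{k-2}$.

{\sl Step 2: expansion at a regular point.} Let $m$ be arbitrary. After a translation we may assume $0\notin\Sigma$. Change the basis of $U$ so that $w_j=\lambda^{j-1}+O(\lambda^j)$. This affects neither $v$ nor $\omega$. Let $\hat\cA$ be the completion of $\ext(U\oplus\C[\lambda])$ by weight. It contains $\theta_f$ for all $f\in\C[[\lambda]]$.

The rule $e\mapsto e$, $\theta_f\mapsto[f]$ extends to $\hat\cA$. Its values have coefficients which are power series in the $\xi_i$ divided by powers of their differences. On terms of lowest weight it is the map of Step 1. Hence the lowest term of an element of its kernel in $\hat\cA^k$ is divisible by the lowest term of $\omega$. Subtracting multiples of $\omega$ weight by weight, we see that this kernel is $\omega\hat\cA^{k-2}$.

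Let $f_i=\log(1-\lambda/\alpha_i)$. The antisymmetric function
\[
\frac{f_i'(\lambda_1)+f_i'(\lambda_2)}{\lambda_1-\lambda_2}-2\,\frac{f_i(\lambda_1)-f_i(\lambda_2)}{(\lambda_1-\lambda_2)^2}
\]
is a power series. By (\ref{avL}) and (\ref{omegaf}), $\cL_i$ has the same average as $2\omega_{f_i}+\beta_i$, where $\beta_i\in\hat\cA^2$ contains no factors from $U$.

{\sl Step 3: independence of the $\cL_i$.} Suppose that $P=\sum_IP_I\cL^I\in\cA^k$ has zero average, where $I$ is a multi-index and $P_I\in\ext(U\oplus\cO)$. Split each $P_I$ into components homogeneous in $U$, and discard those lying in $(\omega)$. Suppose some components remain. Let $P_I^*$ be those for which the degree in $U$ plus $|I|$ is maximal. By Step 2,
\[
\sum_IP_I\prod_i(2\omega_{f_i}+\beta_i)^{I_i}\in\omega\hat\cA .
\]
Since $\omega$ is homogeneous in $U$, the part of highest degree in $U$ gives
\begin{equation}\label{top}
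\sum_I2^{|I|}P_I^*\prod_i\omega_{f_i}^{I_i}\in\omega\hat\cA .
\end{equation}

Choose a finite dimensional space $W'$ with $W\subset W'\subset\cO$ and all $P_I^*\in\ext(U\oplus W')$. The functions $1,f_1,\ldots,f_m$ are linearly independent over $\C(\lambda)$, so the sum $W''=W'+f_1W+\cdots+f_mW$ is direct. A projection $\C[[\lambda]]\to W''$ which kills all sufficiently high powers of $\lambda$ extends to a homomorphism $\hat\cA\to\ext(U\oplus W'')$. Therefore (\ref{top}) holds modulo $\omega$ in $\ext(U\oplus W'')$.

Comparing coefficients of monomials in the $\theta_{f_iw_j}$, we find that $P_I^*\wedge e_J\in(\omega)$ whenever $|J|=|I|$. These products have degree $k-|I|<n$. Applying Lemma \ref{cancel} $|I|$ times gives $P_I^*\in(\omega)$, a contradiction.\hfill$\Box$
\medskip

This completes the proof of Theorem \ref{main}. Corollary \ref{two} is immediate.
\medskip

{\bf Proof of Corollary \ref{one}.} By the theorem, we only need to show that $c\in\cR^0$ is local if $dc$ is. Let $X$ run through the operators $S_{\alpha_i}^{\pm1}-1$, or let $X=D_\lambda$ if $m=0$. Choose $N$ so that all $Xc$ have order at most $N+1$.

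Assume that the components of $c$ of degree less than $2r$ have order at most $N$. Their images under $X$ have order at most $N+1$. Let $\hat c$ be the symbol of the component of degree $2r$, and let $\nu_X$ be the multiplier of $X$ on $\cP_r$. Then $\nu_X\hat c$ has poles of order at most $N+1$ in each variable. For each variable $\xi_j$ or $\eta_j$ and each point of $\Sigma$, one of the $\nu_X$ has a simple pole there. Hence the poles of $\hat c$ have order at most $N$. By induction $c$ has order at most $N$.\hfill$\Box$

\subsection{Summary}

For the NLS Lax-Darboux scheme with $n$ independent variables and $m$ Darboux parameters we have obtained the following description.
\begin{itemize}
\item In degree one, the series given by diagonalisation at $\infty,\alpha_1,\ldots,\alpha_m$ and the constant forms are a basis of the local conservation laws.
\item In degree two there are exactly $m$ further generators, defined by (\ref{defL}). They correspond to the differentials $d\lambda/(\lambda-\alpha_i)$, a basis of the first de Rham cohomology of the punctured spectral line.
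\item There are no new generators in higher degrees, and in degrees less than $n$ every relation is a multiple of $\omega$.
\end{itemize}

The results concern autonomous, phase invariant functions which are regular at the zero solution. They do not cover the Toda transformation of \cite{Mik}, which is singular there. In degrees $k\ge2$ the primitive of an exact form is taken over the completed ring $\cR^0$. Linear independence therefore holds in particular for local forms. However, we have proved that a local exact form has a local primitive only for $k=1$.

\end{document}
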